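\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{Sturmian determinants and the three-distance theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Reutenauer and Shallit that the determinants formed with the factors of length $n$ of a Sturmian sequence spell a perfectly clustering word. All lengths $n$ are treated at once, and the sign is obtained by counting inversions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

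The factors of length $n$ of a Sturmian sequence over $\{0,1\}$, sorted lexicographically, are the rows of an $(n+1)\times n$ matrix $G_n$. Its maximal minors, with alternating signs, form a vector $V_n$. Reutenauer and Shallit \cite[Theorem 8.1]{RS} proved that $V_n$ is a {\em perfectly clustering word} on two or three letters, and they determined this word completely, including its sign (Theorem \ref{main} below).

Their proof has two stages. They first show that the Burrows-Wheeler matrices of Christoffel words form a group, a fact found independently by Zamboni \cite{Za}. This gives the inverse and the determinant of such a matrix, and hence $V_n$ when $n+1$ is the length of a suitable Christoffel word. They reach the other values of $n$ by a descending induction, in which three reductions are shown to agree: one on matrices, one on vectors of minors, and one on words, by cyclic restriction of interval exchanges.

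The proof given here needs neither the group nor the induction. The interval exchange that appears in the theorem lists the points $\{k\alpha\}$, $0\leq k\leq n$, in increasing order, where $\alpha$ is the frequency of the letter $1$ (Lemma \ref{order}). Consequently the partial sums of the columns of $G_n$, taken in this order, form a staircase (Lemma \ref{stairs}). The minors are then read off, and their common sign is the sign of the reordering (Section \ref{proof}). From the theory of Sturmian sequences we use only their description as mechanical words, and the Christoffel tree.

Both lemmas are close to known results, although we prove them in full. Lemma \ref{order} is a form of the three-distance theorem of S\'os \cite{So}. The link between that theorem and symmetric discrete interval exchanges is the subject of Berth\'e and Reutenauer \cite{BR}, and the device of checking that the proposed gaps have total length $1$ is found, for example, in Berth\'e and Kim \cite{BK}. Lemma \ref{stairs} is essentially contained in the work of O'Bryant \cite[Sections 2.3 and 2.6]{OB}, who showed that the rows of $G_n$ span a simplex of volume $1/n!$; in other words, that the components of $V_n$ have sum $\pm1$. Our contribution is to show that these two facts give every component of $V_n$, and that the exponent in the sign formula of \cite{RS} is a number of inversions.

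Part 1 contains the whole proof. Part 2, which is not needed for it, gives two consequences (Section \ref{consequences}) and a brief derivation of the group structure (Section \ref{groupsec}).

\medskip

\noindent{\bf Convention}: A word whose letters are numbers is also regarded as a row vector. Indices of rows, columns and letters start at $0$. We write $|w|$ for the length of $w$, $|w|_x$ for its number of letters $x$, and $\{y\}=y-\fl y$. Results of \cite{RS} and \cite{OB} are numbered as in the arXiv versions.

\part{Sturmian determinants}

\section{Sturmian factors and Christoffel words}\label{factors}

Let $g$ be a Sturmian sequence over $\{0,1\}$, so that $g$ has exactly $n+1$ factors of each length $n$. Fix $n\geq1$. Let $G_n$ be the matrix having these factors as rows, in decreasing lexicographic order. The {\em determinantal vector} $V_n$ is the row vector whose $j$-th component, $0\leq j\leq n$, is $(-1)^{n-j}$ times the determinant of $G_n$ without its row $j$. By expansion along the last column,
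\begin{equation}\label{laplace}
V_n\,z=\det(G_n\mid z)\qquad\text{for every column vector } z .
\end{equation}

We recall two classical facts. First, the letter $1$ has an irrational frequency $\alpha\in(0,1)$ in $g$, and for every real $x$ the {\em mechanical word}
\begin{equation}\label{mechanical}
\bigl(\ce{(k+1)\alpha-x}-\ce{k\alpha-x}\bigr)_{k\geq0}
\end{equation}
has the same factors as $g$; see \cite[Theorem 2.1.13 and Proposition 2.1.18]{L}.

Second, let $01=w_0,w_1,w_2,\ldots$ be the lower Christoffel words {\em associated with} $g$: their slopes are the nodes on the path of the Stern-Brocot tree that leads to the slope $\alpha/(1-\alpha)$ of $g$. Their standard factorizations $w_\nu=w'_\nu w''_\nu$ are given by the Christoffel tree \cite{BdL,BLRS}: one has $(w'_0,w''_0)=(0,1)$ and
$$
(w'_{\nu+1},w''_{\nu+1})=
\begin{cases}
(w'_\nu,w_\nu), & \text{if } \alpha<|w_\nu|_1/|w_\nu|;\\
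(w_\nu,w''_\nu), & \text{otherwise.}
\end{cases}
$$

Let $\nu$ be the least index such that $n<|w_\nu|$; for $n\geq2$, this means $|w_{\nu-1}|\leq n\leq|w_\nu|-1$. Put
$$
A=|w'_\nu|,\qquad a=|w'_\nu|_1,\qquad B=|w''_\nu|,\qquad b=|w''_\nu|_1,
$$
$$
N=A+B,\qquad r=a+b,\qquad q=N-r,\qquad i=N-1-n.
$$
The recursion starts from the fractions $0/1$ and $1/1$, and at each step it replaces one of the two fractions by their mediant, keeping $\alpha$ between them. Hence
\begin{equation}\label{farey}
Ab-aB=1,\qquad \frac aA<\alpha<\frac bB,\qquad \frac aA<\frac rN<\frac bB .
\end{equation}
Also $\max(A,B)$ is $|w_{\nu-1}|$ (or $1$ if $\nu=0$), which is at most $n$. Thus $0\leq i<\min(A,B)$.

\section{Interval exchanges and perfectly clustering words}\label{PC}

Cut $\{0,\ldots,n\}$ into consecutive intervals $I_1,I_2,I_3$ of sizes $B-i$, $i$, $A-i$. The {\em symmetric discrete interval exchange} associated with the composition $(B-i,i,A-i)$ is the permutation $\sigma$ that translates these intervals so as to reverse their order. We also attach a letter $\lambda(k)$ to each $k$, according to its interval:
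\begin{equation}\label{table}
\begin{array}{c|ccc}
 & k\in I_1 & k\in I_2 & k\in I_3\\ \hline
\sigma(k)-k & A & A-B & -B\\
\lambda(k) & -a & b-a & b
\end{array}
\end{equation}
Define
$$
k_h=\sigma^h(0),\qquad v_h=\lambda(k_h),\qquad v=(v_0,\ldots,v_n).
$$
When $\sigma$ is {\em circular}, that is, has a single cycle, $v$ is called its {\em standard encoding}.

If $i=0$, then $\sigma$ is addition of $A$ modulo $N$, and $v$ is, by the usual definition, the lower Christoffel word over $\{-a<b\}$ associated with the composition $(B,A)$. If $i\geq1$, then $A\geq2$, so that $a,b\geq1$ by \eqref{farey}, and the alphabet is $\{-a<b-a<b\}$.

The {\em Burrows-Wheeler matrix} of a primitive word has the conjugates of this word as rows, in decreasing lexicographic order. The word is {\em perfectly clustering} if the last column is weakly increasing from top to bottom. This property is preserved when the word is multiplied by $-1$, since the order of the rows and that of the letters are both reversed.

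If $\sigma$ is circular and $v$ is primitive, then $v$ is perfectly clustering. This is the easy direction of a theorem of Ferenczi and Zamboni \cite{FZ}, and we recall the reason. The conjugates of $v$ are the words $u_k=\lambda(k)\lambda(\sigma k)\cdots\lambda(\sigma^nk)$. If $k<k'$, then either $\lambda(k)<\lambda(k')$, or $\lambda(k)=\lambda(k')$ and $\sigma k<\sigma k'$. Iterating, we get $u_k\leq u_{k'}$, so the rows are $u_n,\ldots,u_0$. The last letter of $u_k$ is $\lambda(\sigma^{-1}k)$, which weakly increases as $k$ decreases, because $\sigma$ reverses the order of the intervals.

\section{Determinants}

Let $\epsilon$ be the sign of the permutation $x\mapsto rx$ of $\Z/N\Z$ (equivalently, of its nonzero elements). For $1\leq j\leq i$, let $d_j$ be the number of $j'$, $1\leq j'\leq j$, such that $j'q\bmod N<jq\bmod N$, and put
$$
t=\sum_{1\leq j\leq i}\bigl(N-j+d_j-(jq\bmod N)\bigr).
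$$

\begin{theorem}[Reutenauer and Shallit]\label{main}
The symmetric discrete interval exchange $\sigma$ associated with the composition $(|w''_\nu|-i,\ i,\ |w'_\nu|-i)$ is circular. Its standard encoding $v$, in the letters
$$
-|w'_\nu|_1,\qquad |w''_\nu|_1-|w'_\nu|_1,\qquad |w''_\nu|_1,
$$
is perfectly clustering, and
$$
V_n=\epsilon\,(-1)^t\,v .
$$
In particular, $V_n$ is a perfectly clustering word on two or three letters.
\end{theorem}

The two cases in the statement of \cite{RS} are $i=0$, where $t=0$ and $v$ is a lower Christoffel word, and $i\geq1$. We do not need to separate them.

\section{Two preliminary results}

Write $S_h=v_0+\cdots+v_{h-1}$, with $S_0=0$.

\begin{lemma}\label{order}
The permutation $\sigma$ is circular, and $S_{n+1}=1$. For every real $\theta$ with $a/A<\theta<b/B$, one has
$$
0=\{k_0\theta\}<\{k_1\theta\}<\cdots<\{k_n\theta\},\qquad
\fl{k_h\theta}=-S_h\quad(0\leq h\leq n).
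$$
\end{lemma}

\begin{proof}
Let $\ell(k)=(\sigma(k)-k)\theta+\lambda(k)$. By \eqref{table}, $\ell(k)$ is $A\theta-a$, or $b-B\theta$, or the sum of these two numbers; so it is positive. Along a cycle of $\sigma$ the terms $\sigma(k)-k$ cancel. Hence the sum of $\lambda$ over a cycle equals that of $\ell$, and is a positive integer. But the sum of $\lambda$ over all the cycles is
$$
-a(B-i)+(b-a)i+b(A-i)=Ab-aB=1 .
$$
So there is only one cycle, and $S_{n+1}=1$. Now the numbers
$$
k_h\theta+S_h=\ell(k_0)+\cdots+\ell(k_{h-1}),\qquad 0\leq h\leq n+1,
$$
increase strictly from $0$ to $1$. As $S_h$ is an integer, $k_h\theta+S_h=\{k_h\theta\}$ for $h\leq n$.
\end{proof}

In particular, $k_1,\ldots,k_n$ is a permutation of $1,\ldots,n$. Let $c_k$ be the sum of the first $k$ columns of $G_n$. Let $e_h$ be the column consisting of $h$ ones followed by $n+1-h$ zeros, and let $\one=e_{n+1}$.

\begin{lemma}\label{stairs}
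For $1\leq h\leq n$, one has $c_{k_h}=e_h-S_h\one$.
\end{lemma}

\begin{proof}
For $0\leq j\leq n$, let $L_j$ be the prefix of length $n$ of the word \eqref{mechanical} with $x=\{k_j\alpha\}$. It is a factor of $g$. Since $\ce{-x}=0$, Lemma \ref{order} with $\theta=\alpha$ shows that the sum of the first $k_h$ letters of $L_j$ is
$$
\ce{k_h\alpha-x}=\fl{k_h\alpha}+\bigl\lceil\{k_h\alpha\}-\{k_j\alpha\}\bigr\rceil=
\begin{cases}
-S_h+1, & \text{if } j<h;\\
-S_h, & \text{if } j\geq h.
\end{cases}
$$
Thus, from $L_{j-1}$ to $L_j$, one partial sum drops by $1$ and the others are unchanged. It follows that $L_0>L_1>\cdots>L_n$ lexicographically. These $n+1$ factors are therefore the rows of $G_n$, and the displayed formula is the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Lemma \ref{order}, $\sigma$ is circular and $v\one=1$. A word of integers with sum $1$ is primitive, so $v$ is perfectly clustering by Section \ref{PC}.

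By Lemma \ref{stairs}, $v\,c_{k_h}=S_h-S_h=0$ for $1\leq h\leq n$. Hence $vG_n=0$. Let $\eta$ be the sign of the permutation $h\mapsto k_h$. Column operations and Lemma \ref{stairs} give
\begin{align*}
\det(G_n\mid\one)&=\det(c_1,\ldots,c_n,\one)=\eta\det(c_{k_1},\ldots,c_{k_n},\one)\\
&=\eta\det(e_1,\ldots,e_n,e_{n+1})=\eta,
\end{align*}
the last matrix being unitriangular. By \eqref{laplace}, $V_nG_n=0$ and $V_n\one=\eta$. So $V_n$ and $\eta v$ have the same product with the invertible matrix $(G_n\mid\one)$, and therefore
$$
V_n=\eta\,v .
$$

It remains to show that $\eta=\epsilon(-1)^t$. Let $p_k=kr\bmod N$. By definition, $\epsilon$ is the sign given by the number of inversions of the sequence $p_0,\ldots,p_{N-1}$. By Lemma \ref{order} with $\theta=r/N$, the permutation $h\mapsto k_h$ sorts $p_0,\ldots,p_n$; so $\eta$ is the sign given by the number of inversions of this shorter sequence.

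The additional inversions of the longer sequence are those whose second term is $p_{N-j}=jq\bmod N$, for some $j$ with $1\leq j\leq i$. There are $jq\bmod N$ terms smaller than $p_{N-j}$, and $d_j$ of them come after it. Hence, among the $N-j$ terms that come before it, exactly
$$
N-j-\bigl((jq\bmod N)-d_j\bigr)
$$
are larger. Summing over $j$, we find $t$ additional inversions. \qed

\section{Example}

Take the Fibonacci word, for which $\alpha=(3-\sqrt5)/2$, and $n=5$. Then $w_\nu=001\cdot00101$, so that $(A,a,B,b)=(3,1,5,2)$ and $i=2$. The composition is $(3,2,1)$, the letters are $-1,1,2$, and the cycle form of $\sigma$ is $(0,3,1,4,2,5)$. Thus $v=(-1,1,-1,1,-1,2)$. The staircase of Lemma \ref{stairs} is shown in boldface:
$$
G_5=\begin{pmatrix}
1&0&1&0&0\\
1&0&0&1&0\\
0&1&0&1&0\\
0&1&0&0&1\\
0&0&1&0&1\\
0&0&1&0&0
\end{pmatrix},\quad
(c_3,c_1,c_4,c_2,c_5)=\begin{pmatrix}
\mathbf2&\mathbf1&\mathbf2&\mathbf1&\mathbf2\\
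1&\mathbf1&\mathbf2&\mathbf1&\mathbf2\\
1&0&\mathbf2&\mathbf1&\mathbf2\\
1&0&1&\mathbf1&\mathbf2\\
1&0&1&0&\mathbf2\\
1&0&1&0&1
\end{pmatrix}.
$$
The sequence $3,1,4,2,5$ has three inversions, so $V_5=-v$. This agrees with the values $\epsilon=-1$ and $t=2+4$.

\part{Complements}

\section{Consequences}\label{consequences}

The sign $\eta$ was computed by O'Bryant \cite[Theorem 1.3]{OB}. His formula gives another expression for the sign in Theorem \ref{main}.

\begin{corollary}
One has $V_n=(-1)^s v$, where $s=\sum_{1\leq m\leq n/2}\fl{2m\alpha}$.
\end{corollary}

\begin{proof}
By Lemma \ref{order}, $\eta$ is the sign given by the number of inversions of $\{\alpha\},\ldots,\{n\alpha\}$. For $1\leq k<m$, the integer $\fl{m\alpha}-\fl{k\alpha}-\fl{(m-k)\alpha}$ is $1$ if $\{k\alpha\}>\{m\alpha\}$, and $0$ otherwise. Its sum over $k$ is congruent to $(m-1)\fl{m\alpha}$ modulo $2$. Now sum over $m\leq n$.
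\end{proof}

We also recover the rule of \cite[Corollary 8.1]{RS} for passing from $V_n$ to $V_{n-1}$. The factorization that occurs in it is unique, by a result of Simpson and Puglisi \cite{SP}.

\begin{corollary}
For $n\geq2$, the word $V_n$ is a product $XY$ of two nonempty palindromes, such that replacing the last letter of $X$ and the first letter of $Y$ by their sum gives $\pm V_{n-1}$.
\end{corollary}

\begin{proof}
The points $0,\alpha,\ldots,n\alpha$ cut the circle $\mathbb R/\Z$ into $n+1$ gaps. By the proof of Lemma \ref{order}, the $h$-th gap has length $(k_{h+1}-k_h)\alpha+v_h$. As $\alpha$ is irrational, this length determines $v_h$, and does so additively. Deleting the point $n\alpha$ merges the two gaps adjacent to it, and hence adds the two corresponding letters. Finally, the reflection $y\mapsto n\alpha-y$ permutes the points and reverses each of the two arcs with endpoints $0$ and $n\alpha$. So the gaps in each arc form a palindrome.
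\end{proof}

\section{The group of Christoffel matrices}\label{groupsec}

Let $n\geq2$, and let $K$ be a field in which $n\neq0$. For distinct $x,y\in K$, ordered by $x<y$, and for $0<r<n$ prime to $n$, let $M_n(x,y,r)$ be the Burrows-Wheeler matrix of the Christoffel word having $n-r$ letters $x$ and $r$ letters $y$. The next result is \cite[Theorem 3.1]{RS}; see also \cite{Za}. Both papers use the description of the columns as shifted blocks, and so do we.

\begin{theorem}
The matrices $M_n(x,y,r)$ with $(n-r)x+ry\neq0$ form a commutative subgroup of $\GL_n(K)$, and
$$
M_n(x,y,r)\mapsto\bigl((n-r)x+ry,\ y-x,\ r\bmod n\bigr)
$$
is an isomorphism onto $K^*\times K^*\times(\Z/n\Z)^\times$.
\end{theorem}

\begin{proof}
Let $E_k$, $k\in\Z/n\Z$, be the canonical basis of columns, and let $J$ be the matrix of ones. For every integer $r\geq1$, define the matrix $C_r$ by
$$
C_rE_k=\sum_{kr\leq z<(k+1)r}E_z .
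$$
It is immediate that
$$
C_1=I,\quad C_rC_s=C_{rs},\quad C_{r+n}=C_r+J,\quad C_rJ=JC_r=rJ .
$$
Let $r<n$ be prime to $n$. The $(j,k)$ entry of $C_r$ is $\ce{((k+1)r-j)/n}-\ce{(kr-j)/n}$, which depends only on $kr-j$ modulo $n$. So row $0$ is the upper Christoffel word, and the rows are its conjugates. Their partial sums $\ce{(kr-j)/n}$ weakly decrease with $j$, so they are in decreasing order. Hence $M_n(x,y,r)=xJ+(y-x)C_r$.

The first column of this matrix determines $x,y,r$, so the map in the statement is well defined. It is bijective, since $(n-r)x+ry=nx+r(y-x)$ and $n$ is invertible. By the relations above, the product of $xJ+dC_r$ and $x'J+d'C_s$ has the form $x''J+dd'C_{rs\bmod n}$. Moreover $(n-r)x+ry$ is the common column sum of $M_n(x,y,r)$, and such sums multiply. So our set of matrices, which contains $I$, is closed under products, and the bijection is multiplicative.
\end{proof}

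\end{document}
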